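\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\hofib}{hofib}

\begin{document}

\begin{center}
{\bf\Large Link invariants from quandles at the primes dividing the type}
\end{center}
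\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Nosaka showed that, once the type $t$ of a finite connected quandle is inverted, the quandle homotopy invariant of a link is determined by longitudes and by the fundamental class of the $t$-fold cyclic branched cover. We compute the kernel and the cokernel of his comparison map over the integers, for all connected quandles of finite type. For every $t\geq 2$ we give a finite quandle for which his decomposition fails at each prime factor of $t$, even as an abstract isomorphism. We then recover the missing information. For an arbitrary quandle, the homotopy class of a coloured link is the image of the fundamental class of another closed 3-manifold, and for a finite connected quandle the whole invariant is a part of a Dijkgraaf--Witten invariant with finite gauge group. Away from $t$, the decomposition extends to non-connected quandles, and to all homotopy groups of the rack space of a connected quandle.
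\end{abstract}

\begin{center}
quandle, rack space, branched covering, open book, Dijkgraaf--Witten invariant
\end{center}

\section{Introduction.}

A quandle is a set $X$ with a binary operation $\lhd$ which abstracts conjugation in a group. From the cocycles of a finite quandle, Carter et al.\ \cite{CJKLS} built state-sum invariants of links. Their model was the Dijkgraaf--Witten invariant \cite{DW} of a closed oriented 3-manifold $M$. For a finite group $Q$ and a class $\kappa\in H^3(Q;V)$, this is the sum
\begin{equation}\label{DW}
\mathrm{DW}_\kappa(M)=\sum_{f:\pi_1(M)\to Q}\langle \kappa,f_*[M]\rangle\ \in\Z[V].
\end{equation}
The cocycle invariants are specializations of the quandle homotopy invariant $\Xi_X(L)\in\Z[\Pi_2(X)]$, where $\Pi_2(X)$ is a summand of the second homotopy group of the rack space $BX$ \cite{FRS,N1}. One would therefore like to compute $\Pi_2(X)$, and to express $\Xi_X(L)$ in the form \eqref{DW}.

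Nosaka \cite{N1} did both up to the type $t$ of $X$, which is the least common order of the translations $x\mapsto x\lhd y$. Let $X$ be connected and put $G=\pi_1(BX)$. The $t$-fold cyclic branched covers of links give a homomorphism $\Theta_X:\Pi_2(X)\to H_3(G)$, and their longitudes give a homomorphism $\HH_X$ to the quandle homology $H_2^Q(X)$. His main theorem \cite[Theorems 1.1 and 3.5]{N1} says that, if $H_3(G)$ is finitely generated, the \emph{TH-map} $\Theta_X\oplus\HH_X$ becomes an isomorphism when $t$ is inverted. Our first theorem determines this map at all primes, with no assumption of finite generation. Here $K$ is the stabilizer of a point of $X$ in $[G,G]$.

\begin{thm}[Theorem \ref{main}]\label{intro1}
For every connected quandle $X$ of finite type $t$, there is an exact sequence
\[
H_2(K)\lra H_3(G)[t]\lra \Pi_2(X)\xrightarrow{\ \Theta_X\oplus\HH_X\ }H_3(G)\oplus H_2^Q(X)\lra H_3(G;\Z/t)\lra 0 .
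\]
\end{thm}

Thus the kernel and the cokernel of the TH-map are killed by $t$ itself. This is best possible for every $t$. Indeed, Theorem \ref{sharp} gives finite connected quandles of type $t$ with
\[
\Pi_2(X)\cong \Z/t(q^2-1)\oplus\Z/\tfrac{q-1}{t},\qquad H_3(G)\oplus H_2^Q(X)\cong\Z/(q^2-1)\oplus\Z/(q-1),
\]
so no other map could give the decomposition at a prime dividing $t$. The loss is visible on knots. For the octahedral quandle, the torus knots $T_{2,3}$ and $T_{2,75}$ have different homotopy invariants with the same image under the TH-map (Proposition \ref{octa}).

To interpret the whole invariant we must therefore change the 3-manifold. Let $\Sigma_{1,1}$ be a torus with an open disc removed. Let $M_L$ be obtained from the exterior of $L$ by gluing a copy of $\Sigma_{1,1}\times S^1$ to each boundary torus, with $\partial\Sigma_{1,1}$ going to the meridian and $S^1$ to the longitude cut out by a Seifert surface of $L$.

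\begin{thm}[Theorem \ref{closed}]\label{intro2}
For every quandle $X$ there is a group $\Gamma_X$ such that each $X$-colouring $\CC$ of a link $L$ gives a homomorphism $\psi_\CC:\pi_1(M_L)\to\Gamma_X$, and
\[
\Pi_2(X)\lra H_3(\Gamma_X),\qquad [\CC]\longmapsto(\psi_\CC)_*[M_L],
\]
is a split injection. If $X$ is finite and connected, $\Gamma_X$ may be replaced by a finite group.
\end{thm}

For finite connected $X$, this makes $\Xi_X(L)$ a part of a Dijkgraaf--Witten invariant of $M_L$, with no prime inverted and no second summand.

Let us compare with earlier work. Our proofs take place on a space $A_X$ which is a variant of the classifying spaces for branched covers in \cite{Bra,EVW}, and of the double mapping cylinder that Nosaka \cite{N3} recently showed to deloop a covering of $BX$. For dihedral groups, a related space and its double branched cover appear in \cite{KO}. When $X$ is connected, an abstract isomorphism $\Pi_2(X)\cong H_3(A_X)$ and the sequence \eqref{seq} below can be deduced from \cite[Theorem 2.1]{N3}, and we claim no novelty for them. It is also known that $t$ kills the maps $H_n(BX)\to H_n(G)$ for $n\geq2$ \cite{N1,N2}. The new step behind Theorem \ref{intro1} is to write $A_X$ as an open book with periodic monodromy, so that $\Theta_X$ becomes the norm of the monodromy.

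Finally, we extend the theorem of \cite{N1} in two directions with $t$ inverted. Theorem \ref{nonconn} removes connectedness. Theorem \ref{higher} decomposes $\pi_n(BX)\otimes\Z[1/t]$ for all $n\geq2$ when $X$ is connected, with a homotopy group of a plus construction in the place of $H_3(G)$. The splittings in all degrees in \cite[Theorem 3.2]{N3} and \cite[Proposition 5.1]{N4} invert the order of a point stabilizer in $\Inn(X)$, which is a multiple of $t$. For the transpositions in $\mathfrak{S}_m$ with $m\geq4$, this order is $2\,(m-2)!$, while $t=2$.

Section \ref{review} recalls the homotopy invariant, and Section \ref{results} states the results. Section \ref{book} constructs the open book. Sections \ref{proof1} and \ref{proof2} prove the theorems on the TH-map and on $M_L$. Section \ref{examples} contains the examples, and Section \ref{highersec} treats higher homotopy groups. A lemma on finite quotients is proved in the appendix.

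\medskip\noindent
{\bf Conventional notation.} Homology has integer coefficients unless others are shown, and the homology of a group is that of its classifying space. For an abelian group $M$ we write $M[t]$ for the kernel of multiplication by $t$. A \emph{$[1/t]$-isomorphism} is a map which becomes bijective after tensoring with $\Z[1/t]$. Manifolds are smooth and oriented. Statement numbers in \cite{N1} refer to the arXiv version.

\section{Review of quandles and the homotopy invariant}\label{review}

\subsection{Quandles}

A \emph{quandle} is a nonempty set $X$ with an operation $\lhd$ such that $x\lhd x=x$ and each translation $x\mapsto x\lhd y$ is an automorphism of $(X,\lhd)$. The translations generate the group $\Inn(X)$. The \emph{type} of $X$ is the least $t>0$, if there is one, such that the $t$-th power of every translation is the identity. The \emph{associated group}
\[
G=\As(X)=\langle\, e_x\ (x\in X)\mid e_{x\lhd y}=e_y^{-1}e_xe_y\,\rangle\cong\pi_1(BX)
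\]
acts on $X$ by $x\cdot e_y=x\lhd y$, and satisfies
\begin{equation}\label{conj}
e_{x\cdot g}=g^{-1}e_xg .
\end{equation}
Choose a point $x_i$ in each orbit, and put $e_i=e_{x_i}$. The $e_i$ form a basis of $H_1(G)$. The quandle is \emph{connected} if there is one orbit; we then write $x_0$ for the chosen point and otherwise drop the index.

Let $\varepsilon:G\to\Z$ send each $e_x$ to $1$, and let $N=\Ker\varepsilon$. By \eqref{conj},
\[
\Stab(x_i)=\langle e_i\rangle\times K_i,\qquad\text{where } K_i=\Stab(x_i)\cap N .
\]
The cross product with the circle $B\langle e_i\rangle$ therefore gives a map
\[
e\times{}:\ \bigoplus\nolimits_i H_n(K_i)\lra H_{n+1}(G).
\]
Also by \eqref{conj}, an element of $G$ which acts trivially on $X$ is central. Hence, if $X$ has type $t$, then $z_i=e_i^{\,t}$ is central and equals $e_x^{\,t}$ for all $x$ in the orbit of $x_i$. If $X$ is finite, the centre of $G$ has finite index, so $[G,G]$ is finite by Schur's theorem.

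\subsection{Colourings and the TH-map}\label{colour}

Let $L$ be a link in $S=S^3$, or a compact surface properly embedded in $S=S^3\times[0,1]$ away from the line through the base point. Let $E$ be its exterior, and $\partial_0E$ the normal circle bundle. The group $\pi_1(E)$ acts on the set $Q(L)$ of homotopy classes of paths from $\partial_0E$ to the base point, and each $\alpha\in Q(L)$ determines a meridian $m_\alpha\in\pi_1(E)$. An \emph{$X$-colouring} $\CC$ of $L$ consists of a homomorphism $\rho:\pi_1(E)\to G$ and a $\rho$-equivariant map $c:Q(L)\to X$ with $\rho(m_\alpha)=e_{c(\alpha)}$. This agrees with the usual definition by diagrams; see \cite{FR} and \cite[Proposition 2.1]{N1}.

The group $\Pi_2(X)$ consists of coloured link diagrams modulo Reidemeister moves, births and deaths of circles, and saddle moves between arcs of the same colour. Addition is split union. A generic surface in $S^3\times[0,1]$ is a sequence of such moves \cite{CKS}, so $\Pi_2(X)$ is the cobordism group of coloured links. For finite $X$, the \emph{quandle homotopy invariant} is
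\[
\Xi_X(L)=\sum\nolimits_{\CC}[\CC]\in\Z[\Pi_2(X)].
\]
The groups $\pi_2(BX)$ and $H_2(BX)$ are obtained from $\Pi_2(X)$ and $H_2^Q(X)$ by adding one summand $\Z$ for each orbit, and the Hurewicz map induces $\HH_X:\Pi_2(X)\to H_2^Q(X)$ \cite[\S\S5, 6.1]{N1}. By Eisermann \cite{E1,E2} (see \cite[\S5]{N1}),
\begin{equation}\label{eis}
H_2^Q(X)\cong\bigoplus\nolimits_i\bigl(\Stab(x_i)/\langle e_i\rangle\bigr)_{\rm ab}=\bigoplus\nolimits_iH_1(K_i),
\end{equation}
and $\HH_X[\CC]$ is the sum of the classes of the longitudes of $L$. We use \eqref{eis} as an identification.

Now let $X$ have type $t$. Let $D$ be the central subgroup generated by the $z_iz_j^{-1}$, and let $\pi:G\to G'=G/D$ be the projection. Thus $G'=G$ when $X$ is connected. Write $N'=N/D$, and let $z$ be the common image of the $z_i$. In $G'$ we have $\varepsilon^{-1}(t\Z)=N'\times\langle z\rangle$. Restrict $\pi\rho$ to the $t$-fold cyclic cover of $E$ and project to $N'$. The result kills the $t$-th powers of the meridians, so it defines
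\[
\theta_\CC:\pi_1(\widehat C_L^{\,t})\lra N'\subset G',
\]
where $\widehat C_L^{\,t}$ is the $t$-fold cyclic branched cover. We put $\Theta_X(\CC)=(\theta_\CC)_*[\widehat C_L^{\,t}]\in H_3(G')$. For connected $X$ this is the T-map of \cite[\S4]{N1}. In general, Lemma \ref{norm} will show that it is a homomorphism on $\Pi_2(X)$.

\section{Results on the quandle homotopy invariant}\label{results}

\subsection{The TH-map over the integers}

Write $\red:H_3(G)\to H_3(G;\Z/t)$ for reduction of coefficients.

\begin{thm}\label{main}
Let $X$ be a connected quandle of finite type $t$. There are homomorphisms $j:H_3(G)\to\Pi_2(X)$ and $\beta:H_2^Q(X)\to H_3(G;\Z/t)$ such that $\Theta_X\circ j=t\cdot\mathrm{id}$ and the following sequence is exact:
\[
H_2(K)\xrightarrow{e\times}H_3(G)[t]\xrightarrow{\ j\ }\Pi_2(X)\xrightarrow{\Theta_X\oplus\HH_X}H_3(G)\oplus H_2^Q(X)\xrightarrow{\red+\beta}H_3(G;\Z/t)\to0 .
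\]
\end{thm}

In particular, the longitudes of a coloured link determine the class of its branched cover modulo $t$, and this congruence is the only relation between the two invariants.

\begin{cor}\label{crit}
Let $X$ be finite and connected, and let $\ell$ be a prime dividing $t$. The TH-map is an isomorphism after localization at $\ell$ if and only if $H_2(G)$ and $H_3(G)$ have no $\ell$-torsion.
\end{cor}

\begin{proof}
The group $N=[G,G]$ is finite, so $H_2(G)$ and $H_3(G)$ are finite by the Wang sequence. Hence $H_3(G;\Z/t)_{(\ell)}$ vanishes exactly when both have no $\ell$-torsion. In that case $H_3(G)[t]_{(\ell)}$ vanishes too.
\end{proof}

The next theorem shows that the failure at $\ell$ is not caused by the choice of the map. By Dirichlet's theorem it applies to every $t\geq 2$.

\begin{thm}\label{sharp}
Let $t\geq2$, and let $q\geq11$ be a prime with $q\equiv1\pmod{2t}$. Let $X$ be the conjugacy class of $\mathrm{diag}(\zeta,\zeta^{-1})$ in $SL_2(\F_q)$, where $\zeta$ has order $2t$. Then $X$ is a connected quandle of type $t$, with $H_2(G)=0$, $H_3(G)\cong\Z/(q^2-1)$ and $H_2^Q(X)\cong\Z/(q-1)$, whereas
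\[
\Pi_2(X)\cong\Z/t(q^2-1)\oplus\Z/\tfrac{q-1}{t}.
\]
The kernel and the cokernel of the TH-map are cyclic of order $t$.
\end{thm}

Without connectedness we have the following form of Nosaka's theorem.

\begin{thm}\label{nonconn}
For every quandle $X$ of finite type $t$, the map
\[
\Theta_X\oplus\HH_X:\Pi_2(X)\lra H_3(G')\oplus\Ker\bigl(e\times{}:H_2^Q(X)\to H_2(G)\bigr)
\]
is a $[1/t]$-isomorphism.
\end{thm}

\subsection{A closed 3-manifold which sees all of the invariant}

Let $F_2=\langle a,b\rangle=\pi_1(\Sigma_{1,1})$. For any quandle $X$, define $\Gamma_X$ by amalgamating $G$ with one group $F_2\times K_i$ for each orbit, where $\langle[a,b]\rangle\times K_i$ is identified with $\langle e_i\rangle\times K_i$.

\begin{thm}\label{closed}
Let $X$ be a quandle. For each colouring $\CC=(\rho,c)$ of a link $L$, the map $\rho$ extends to a homomorphism $\psi_\CC:\pi_1(M_L)\to\Gamma_X$, in such a way that the following hold.
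\begin{enumerate}
\item[(i)] The assignment $[\CC]\mapsto(\psi_\CC)_*[M_L]$ is a split injection $\Pi_2(X)\to H_3(\Gamma_X)$.
\item[(ii)] Let $X$ be finite, and let $\phi:\Pi_2(X)\to V$ be a homomorphism to a finite abelian group. Then there are a finite quotient $Q$ of $\Gamma_X$ and a class $\kappa\in H^3(Q;V)$ such that
\[
\phi[\CC]=\langle\kappa,(\bar\psi_\CC)_*[M_L]\rangle
\]
for all colourings of all links. Here $\bar\psi_\CC:\pi_1(M_L)\to Q$ is induced by $\psi_\CC$.
\end{enumerate}
\end{thm}

If $X$ is finite and connected, then $\Pi_2(X)$ is finite by Theorem \ref{main}. Taking $\phi=\mathrm{id}$ gives the last assertion of Theorem \ref{intro2}, and the formula
\[
\Xi_X(L)=\sum\nolimits_\CC\langle\kappa,(\bar\psi_\CC)_*[M_L]\rangle\in\Z[\Pi_2(X)] .
\]
This is a part of \eqref{DW} in the same sense as in \cite{N1}: the sum is indexed by colourings.

\subsection{Higher homotopy groups}\label{higherstat}

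Let $X$ be connected of type $t$, and put $R=\Z[1/t]$. Let $\GG$ be either $G/\langle e^t\rangle$ or $\Inn(X)$. Let $h\in\GG$ be the image of $e$, and $H\subset\GG$ the stabilizer of $x_0$. Since $h$ normally generates $\GG$, the cofibre of $B\langle h\rangle\to B\GG$ is simply connected. Let $W$ be its $R$-localization. As $h^t=1$, the map $B\GG\to W$ is an $R$-homology equivalence, so $W$ is the plus construction of $B\GG$ with coefficients in $R$. Put
\[
F=\hofib(BH\to W),\qquad J=\Omega\bigl((S^2\wedge F_+)_R\bigr).
\]

\begin{thm}\label{higher}
There is an $R$-homology equivalence $BX\to J$, and for every $n\geq2$,
\[
\pi_n(BX)\otimes R\cong\pi_{n+1}(W)\oplus\pi_n(J).
\]
For $\GG=G/\langle e^t\rangle$ and $n=2$, the two summands are $H_3(G;R)$ and $H_2(BX;R)$.
\end{thm}

\section{The open book of a quandle}\label{book}

In this section $X$ is an arbitrary quandle. Let $\mathcal N$ be the groupoid with object set $X$ in which the morphisms $x\to y$ are all the elements of $N$, composed by multiplication. Let $\mathcal K\subset\mathcal N$ consist of the morphisms $g:x\to y$ with $x\cdot g=y$. Denote the realizations of their nerves by $P$ and $P_0$. Then $P\simeq BN$. Since $e_x$ fixes $x$, the group $N$ is transitive on each orbit, and so $P_0\simeq\bigsqcup_iBK_i$.

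Define an automorphism $\sigma$ of $\mathcal N$ which fixes the objects by
\[
\sigma(g:x\to y)=e_x^{-1}ge_y .
\]
By \eqref{conj} it is the identity on $\mathcal K$. The mapping torus
\[
T=[0,1]\times P\,/\,(1,p)\sim(0,\sigma p)
\]
thus contains $S^1\times P_0$. We define
\[
A_X=T\cup_{S^1\times P_0}(D^2\times P_0).
\]
This is an open book with page $P$, binding $P_0$ and monodromy $\sigma$.

The elements $e_x$ form a natural transformation from the evident functor $\mathcal N\to G$ to its composite with $\sigma$. We obtain a map $T\to BG$ which sends the loop $S^1\times\{x\}$ to $e_x$. It is a homotopy equivalence because $G=N\rtimes\Z$. It identifies the inclusion $S^1\times P_0\subset T$ with $\bigsqcup_iB\Stab(x_i)\to BG$, that is, with the covering whose fibre is the $G$-set $X$.

\begin{lem}\label{lemseq}
The space $A_X$ is 2-connected, and there is an exact sequence
\begin{equation}\label{seq}
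\bigoplus\nolimits_iH_2(K_i)\xrightarrow{e\times}H_3(G)\xrightarrow{\ j\ }H_3(A_X)\xrightarrow{\ \lambda\ }\bigoplus\nolimits_iH_1(K_i)\xrightarrow{e\times}H_2(G)\lra0 .
\end{equation}
\end{lem}

\begin{proof}
The $e_i$ normally generate $G$, so $\pi_1(A_X)=1$. By excision $H_n(A_X,T)\cong H_{n-2}(P_0)$, and the boundary map of the pair is $e\times$. The map $H_0(P_0)\to H_1(G)$ is bijective. It therefore remains to show that $e\times{}:H_1(P_0)\to H_2(G)$ is onto.

Suppose that $\chi:H_2(G)\to\Q/\Z$ vanishes on the image, and let $\widetilde G$ be the corresponding central extension of $G$. Up to sign, $\chi(e_i\times[k])$ is the commutator of lifts of $e_i$ and $k$. Hence a lift $\tilde e_i$ commutes with the preimage of $\Stab(x_i)$, and the elements $\tilde e_{x_i\cdot g}=\tilde g^{-1}\tilde e_i\tilde g$ are well defined. They satisfy the defining relations of $G$. So the extension splits and $\chi=0$.
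\end{proof}

The following is a Pontryagin--Thom argument of the kind used in \cite{Bra,FRS}.

\begin{prop}\label{PT}
A colouring $\CC$ of a link determines a map $f_\CC:S^3\to A_X$ up to homotopy. The assignment $[\CC]\mapsto(f_\CC)_*[S^3]$ is an isomorphism $\Phi:\Pi_2(X)\to H_3(A_X)$, and $\lambda\circ\Phi=\HH_X$.
\end{prop}

\begin{proof}
Let $L\subset S$ be a link or a surface as in \S\ref{colour}. A homomorphism $\rho$ is a based homotopy class of maps $E\to T$. An equivariant map $c$ is a lift of the restriction $\partial_0E\to T$ to the covering with fibre $X$. Thus a colouring is the same as a based homotopy class of maps
\[
(E,\partial_0E)\lra(T,S^1\times P_0)
\]
which send each meridian in $\partial_0E$ to a loop homotopic in $S^1\times P_0$ to a circle $S^1\times\{x\}$. These circles bound in $D^2\times P_0$, whose components are aspherical. So the map extends to a map from the tubular neighbourhood into $D^2\times P_0$, uniquely up to homotopy. This defines $f_\CC:S\to A_X$. Coloured cobordisms give homotopies and split unions give sums, so we obtain a homomorphism $\Pi_2(X)\to\pi_3(A_X)$.

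Let $L$ be a link, and frame it by a Seifert surface. The longitudes are then sent into $N$. Hence we may arrange that
\begin{equation}\label{std}
f_\CC=\mathrm{id}\times g:\ D^2\times L\lra D^2\times P_0
\end{equation}
on the tubular neighbourhood, where $g$ represents the longitudes. It follows that $\lambda\Phi[\CC]=g_*[L]=\HH_X[\CC]$.

Conversely, take a based map $f:S^3\to A_X$. After a small homotopy, its $D^2$-coordinate is smooth near $f^{-1}(0\times P_0)$ and has $0$ as a regular value. Then $L=f^{-1}(0\times P_0)$ is a framed, hence oriented, link. The complement of $0\times P_0$ deformation retracts to $T$. So we may deform $f$ until it has the form $\mathrm{id}\times g$ on a tubular neighbourhood and sends the exterior into $T$. Then $f=f_\CC$ for a colouring $\CC$, which proves surjectivity. Apply the same argument, relative to the ends, to a based homotopy from $f_\CC$ to $f_{\CC'}$. It gives a coloured cobordism from $\CC$ to $\CC'$, which proves injectivity. Finally $\pi_3(A_X)=H_3(A_X)$ by Lemma \ref{lemseq}.
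\end{proof}

From now on we identify $\Pi_2(X)$ with $H_3(A_X)$, and $\HH_X$ with $\lambda$.

\section{Proofs of Theorems \ref{main} and \ref{nonconn}}\label{proof1}

Throughout this section $X$ has finite type $t$.

\subsection{Outline}

By \eqref{seq}, the kernel of $\HH_X$ is the image of $j$. The main task is therefore to compute $\Theta_X\circ j$. We first express $\Theta_X$ on the cellular chains of the open book. A single identity, \eqref{key} below, then gives both $\Theta_X\circ j$ and the congruence modulo $t$.

\subsection{The T-map as a norm}

The cellular complex of $T$ is $C_n(T)=C_n(P)\oplus C_{n-1}(P)$, with
\[
\partial(v,w)=(\partial v+(\sigma-1)w,\ -\partial w).
\]
For a cycle $l$ of $P_0$, the class $e\times[l]$ is represented by $(0,l)$.

Collapsing the discs $D^2\times\{p\}$ gives a homotopy equivalence $A_X\to A^\flat$, where $A^\flat$ is $T$ with the circles $S^1\times\{p\}$, $p\in P_0$, collapsed. We have $C_*(A^\flat)=C_*(T)/(0\oplus C_{*-1}(P_0))$. Thus a class $u\in\Pi_2(X)$ is represented by a pair $(v,w)\in C_3(T)$ with
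\begin{equation}\label{cycle}
\partial v=(1-\sigma)w,\qquad\partial w\in C_1(P_0).
\end{equation}
The corresponding cycle of $A_X$ is $(v,w)+D^2\times\partial w$, so $\HH_X(u)=[\partial w]$.

Define $P'$ and $T'\simeq BG'$ in the same way as $P$ and $T$, with $N'$ in place of $N$. We use the same letters for chains of $P$ and $T$ and for their images in $P'$ and $T'$. On $P'$ we have $\sigma^t=\mathrm{id}$, because $\sigma^t(g)=z^{-1}gz=g$. Put $\nu=1+\sigma+\cdots+\sigma^{t-1}$.

\begin{lem}\label{norm}
If $[\CC]$ is represented by $(v,w)$, then $\Theta_X(\CC)$ is the class of $(\nu v,0)$ in $H_3(T')$. In particular, $\Theta_X$ is a homomorphism on $\Pi_2(X)$.
\end{lem}

\begin{proof}
The $t$-fold cyclic cover $\widehat T$ of $T$ consists of copies of $[0,1]\times P$ indexed by $k\in\Z/t$. Let $\widehat A$ be obtained from it by collapsing the circles over the points of $P_0$. The group $\Z/t$ acts cellularly on $\widehat A$, with fixed set $P_0$ and quotient $A^\flat$. Define $r:\widehat A\to P'$ on the $k$-th copy by $(s,p)\mapsto\sigma^{-k}\pi(p)$. This respects the identifications, since $\sigma^t=\mathrm{id}$ on $P'$. On $\pi_1(\widehat T)$, the map $r$ restricts to $\pi$ on $N$ and kills the lifted circles.

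By \eqref{std}, the map $S^3\to A^\flat$ lifts to an equivariant map $\hat f:\widehat C_L^{\,t}\to\widehat A$. By the last sentence of the preceding paragraph, $r\hat f$ induces $\theta_\CC$ on fundamental groups.

The transfer for an orbit map sends a cell to the sum of the $t$ translates of a lift, and it is natural for equivariant maps \cite[III.2]{Bre}. It sends $[S^3]$ to $[\widehat C_L^{\,t}]$. Hence $\Theta_X(\CC)$ is represented by $r_*\mathrm{tr}(v,w)$. The map $r$ sends the cells containing the interval coordinate into lower skeleta, and it sends $\mathrm{tr}(v,0)$ to $\sum_k\sigma^{-k}v=\nu v$.
\end{proof}

Define $\omega:C_n(T')\to C_{n+1}(T')$ by $\omega(v,w)=(0,\nu v)$. Since $\nu(\sigma-1)=0$, we have $\partial\omega=-\omega\partial$. By Lemma \ref{lemseq}, every 2-cycle of $T$ is homologous to some $(0,l)$, and $\omega(0,l)=0$. Therefore
\begin{equation}\label{vanish}
\omega\text{ sends every 2-cycle of $T$ to a boundary in $T'$.}
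\end{equation}
Put $\mu=\sum_{k=1}^{t-1}(1+\sigma+\cdots+\sigma^{k-1})$, so that $(\sigma-1)\mu=\nu-t$. If $(v,w)$ satisfies \eqref{cycle}, then $\partial(0,\mu v)=((\nu-t)v,(\nu-t)w)$. In other words,
\begin{equation}\label{key}
(\nu v,0)=t\,(v,w)-\omega(w,0)+\partial(0,\mu v)\qquad\text{in }C_3(T').
\end{equation}

\begin{lem}\label{timest}
We have $\Theta_X\circ j=t\,\pi_*:H_3(G)\to H_3(G')$.
\end{lem}

\begin{proof}
If $(v,w)$ is a cycle of $T$, then $\partial w=0$, so $(w,0)$ is a 2-cycle of $T$. Apply \eqref{vanish}, \eqref{key} and Lemma \ref{norm}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Here $T'=T$, and $\Theta_Xj=t$ by Lemma \ref{timest}. By \eqref{seq}, the kernel of the TH-map consists of the classes $j(y)$ with $ty=0$. The kernel of $j$ is $\Img(e\times)$, and it lies in $H_3(G)[t]$ because $\Theta_Xj=t$. This proves exactness at $H_3(G)[t]$ and at $\Pi_2(X)$.

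Next we define $\beta$. Let $l$ be a 1-cycle of $P_0$. Since $K\subset N=[G,G]$, there is a chain $c\in C_2(T)$ with $\partial c=(l,0)$. As $\sigma l=l$, we have
\begin{equation}\label{bock}
\partial\omega c=-\omega(l,0)=-t\,(0,l).
\end{equation}
So $\omega c$ is a cycle modulo $t$, and we let $\beta[l]$ be its class. By \eqref{vanish}, this does not depend on $c$. If $l=\partial l'$ with $l'\in C_2(P_0)$, we may take $c=(l',0)$, and then $\omega c=t(0,l')$. Thus $\beta$ is a well-defined homomorphism. Let $\delta:H_3(G;\Z/t)\to H_2(G)$ be the Bockstein map. Equation \eqref{bock} says that $\delta\beta=-(e\times)$.

For $(v,w)$ as in \eqref{cycle} and $l=\partial w$, we may take $c=(w,0)$. Then \eqref{key} gives
\begin{equation}\label{cong}
\red\Theta_X+\beta\,\HH_X=0 .
\end{equation}
Conversely, suppose that $\red(y)+\beta(k)=0$. Applying $\delta$ gives $e\times k=0$, so $k=\HH_X(u)$ for some $u$. By \eqref{cong} we have $\red(y-\Theta_Xu)=0$, so $y-\Theta_Xu=ty'$ for some $y'$. Then $(y,k)$ is the image of $u+j(y')$.

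Finally, $\delta\beta$ is onto $H_2(G)$ by Lemma \ref{lemseq}, and $\Ker\delta=\Img(\red)$. Hence $\red+\beta$ is onto.
\end{proof}

Since $\delta$ is onto, this also reproves the known fact that $tH_2(G)=0$ for connected $X$.

\begin{proof}[Proof of Theorem \ref{nonconn}]
Put $R=\Z[1/t]$. By \eqref{seq} and Lemma \ref{timest}, it suffices to show that $\pi_*:H_3(G;R)\to H_3(G';R)$ is onto, with kernel contained in $\Img(e\times)\otimes R$.

The $z_i$ generate a free abelian group which has $D$ as a direct summand, and they form a basis of $H_1(G;R)$. So the map $D\to D\otimes R$ extends to $G$. The resulting homomorphism $G\to G'\times(D\otimes R)$ is a map of central extensions of $G'$, and on the kernels it is an $R$-homology isomorphism. Comparing spectral sequences, we get
\begin{equation}\label{kun}
H_*(G;R)\cong H_*(G';R)\otimes_R\textstyle\bigwedge^*_R(D\otimes R),
\end{equation}
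compatibly with the Pontryagin product by elements of $D$. Hence $\pi_*$ is onto, and its kernel in degree 3 is spanned by the products $d\cdot y$ with $d\in D$ and $y\in H_2(G;R)$. By Lemma \ref{lemseq} we may take $y=e_i\times[k]$ with $k\in K_i$. The element $d$ is central and lies in $K_i$. So $d\cdot y$ is, up to sign, the product of $e_i$ with the torus class of $(d,k)$ in $H_2(K_i)$.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{proof2}

We replace the disc in $A_X$ by a punctured torus, in the spirit of Kan and Thurston \cite{KT}. Put
\[
A^\Sigma=T\cup_{S^1\times P_0}(\Sigma_{1,1}\times P_0).
\]
This is a tree of aspherical spaces with $\pi_1$-injective edge maps, so it is a $K(\Gamma_X,1)$ \cite[II.7]{Bro}. A map $\Sigma_{1,1}\to D^2$ which is the identity on the boundary induces a map $p:A^\Sigma\to A_X$, and a map $M_L\to S^3$ of degree one.

Given $\CC$, choose $f_\CC$ as in \eqref{std}. Extend $f_\CC|_E$ over $\Sigma_{1,1}\times L$ by $\mathrm{id}\times g$. This gives a map $M_L\to A^\Sigma$, and we let $\psi_\CC$ be the induced homomorphism. Write $\Psi(\CC)=(\psi_\CC)_*[M_L]$. By construction,
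\begin{equation}\label{pPsi}
p_*\Psi(\CC)=[\CC]\in H_3(A_X),
\end{equation}
and the image of $\Psi(\CC)$ in $H_3(A^\Sigma,T)$ is $[\Sigma_{1,1}]\times\HH_X[\CC]$.

\begin{proof}[Proof of (i)]
We claim that $H_3(A^\Sigma)\to H_3(A_X)\oplus H_3(A^\Sigma,T)$ is injective. A class in the kernel comes from some $y\in H_3(T)$ with $j(y)=0$. By \eqref{seq} we have $y=S^1\times y'$ with $y'\in H_2(P_0)$, and this class bounds $\Sigma_{1,1}\times y'$ in $A^\Sigma$. This proves the claim.

Both images of $\Psi(\CC)$ depend only on $[\CC]$, and they are additive. So $\Psi$ is a homomorphism on $\Pi_2(X)$, independent of the choices made. By \eqref{pPsi} it has the left inverse $p_*$.
\end{proof}

For (ii) we need the following lemma, which is proved in Appendix \ref{app}.

\begin{lem}\label{good}
If $X$ is finite and $V$ is a finite abelian group, then every class in $H^*(\Gamma_X;V)$ is pulled back from a finite quotient of $\Gamma_X$.
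\end{lem}

\begin{proof}[Proof of (ii)]
By the universal coefficient theorem, $\phi$ is evaluation of a class in $H^3(A_X;V)$. By Lemma \ref{good}, the image of this class under $p^*$ comes from a class $\kappa$ on a finite quotient $Q$. The formula now follows from \eqref{pPsi}.
\end{proof}

\section{Examples; computations of $\Pi_2(X)$}\label{examples}

We identify associated groups by the following standard observation. Let $X$ be connected, and let $G\to G_0$ be a surjection through which the action on $X$ factors. Suppose that $H_1(G_0)\cong\Z$ and $H_2(G_0)=0$. The kernel is central, and the five-term exact sequence shows that it is trivial. So $G\cong G_0$.

\subsection{Conjugacy classes in $SL_2(\F_q)$}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $x_0=\mathrm{diag}(\zeta,\zeta^{-1})$ and $m=q-1$. The class $X$ generates the quasisimple group $SL_2(\F_q)$, so it is connected. The power $x_0^n$ is central exactly when $t$ divides $n$, so $X$ has type $t$. For primes $q\geq11$, the groups $H_1$, $H_2$ and $H_3$ of $SL_2(\F_q)$ are $0$, $0$ and $\Z/(q^2-1)$; see \cite{Hut} or \cite[\S7.2]{N1}.

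The map $e_x\mapsto(x,1)$ is onto $SL_2(\F_q)\times\Z$, and by the observation above it is an isomorphism. So $N=SL_2(\F_q)$, $H_2(G)=0$ and $H_3(G)=H_3(N)$. The group $K$ is the diagonal subgroup, which is cyclic of order $m$. Theorem \ref{main} now gives the kernel and the cokernel of the TH-map, and \eqref{seq} becomes
\[
0\lra\Z/(q^2-1)\xrightarrow{\ j\ }\Pi_2(X)\lra\Z/m\lra0 .
\]
To determine this extension, put $r=m/2t$ and choose a generator $k$ of $K$ with $k^r=x_0$. Choose $u\in\Pi_2(X)$ with $\HH_X(u)=[k]$, and write $mu=j(y)$.

Let $A'$ be obtained by attaching $D^2\times BK$ to $BN$ along the map induced by $\Z\times K\to N$, $(n,g)\mapsto k^ng$. Since $H_2(K)=0$, we have an exact sequence
\[
0\lra H_3(N)\lra H_3(A')\lra H_1(K).
\]
The projection $G\to N$ and the $r$-th power map of $D^2$ induce a map $\varphi:A_X\to A'$. It is the identity on $H_3(N)$ and multiplication by $r$ on $H_1(K)$.

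We compute in $A'$ with bar chains. For $c\in C_*(K)$ we have $\partial(D^2\times c)=[k]*c+D^2\times\partial c$, where $*$ is the shuffle product. As $[k]*[k]=0$, the chain $u'=D^2\times[k]$ is a cycle. For $c=\sum_{i=0}^{m-1}[k^i|k]$ we find
\[
\partial c=m[k],\qquad[k]*c=\sum\nolimits_{i=0}^{m-1}[k|k^i|k]=:\gamma ,
\]
and $\gamma$ is the standard generator of $H_3(K)$. Hence $mu'=-\gamma$ in $H_3(A')$. Since $\varphi_*u-ru'$ lies in $H_3(N)$, we obtain
\[
y\equiv-r\gamma\pmod{mH_3(N)}.
\]

The Brauer lift of the standard representation of $N$ is a virtual complex representation \cite[\S18.4]{Se1}. It restricts on $K$ to $\chi\oplus\chi^{-1}$ with $\chi$ faithful. Its second Chern class thus restricts to the generator $-c_1(\chi)^2$ of $H^4(K)$. Dually, $H_3(K)\to H_3(N)$ is injective. So $\gamma=(q+1)y_0$ for some generator $y_0$ of $H_3(N)$.

Now $r(q+1)=\frac mt\cdot\frac{q+1}2\equiv\frac mt\pmod m$, because $\frac{q+1}2\equiv1\pmod t$. After changing $u$ by a multiple of $j(y_0)$, the group $\Pi_2(X)$ has generators $j(y_0)$ and $u$, and relations
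\[
(q^2-1)\,j(y_0)=0,\qquad \tfrac mt\,j(y_0)+mu=0 .
\]
The coefficients have greatest common divisor $m/t$, and the determinant is $m(q^2-1)$. The invariant factors are therefore $m/t$ and $t(q^2-1)$.
\end{proof}

\subsection{The octahedral quandle}

Let $T^*\subset O^*$ be the binary tetrahedral and octahedral groups of unit quaternions. Put $a=(1+\mathbf i)/\sqrt2$ and $b=(1+\mathbf j)/\sqrt2$, and let $X$ be the conjugacy class of $a$ in $O^*$. This is a connected quandle of order 6 and type 4, isomorphic to the class of 4-cycles in $\mathfrak S_4$. Since $aba=bab$, the pair $(a,b)$ colours the trefoil $T_{2,3}$. Let $u\in\Pi_2(X)$ be the class of this colouring.

\begin{prop}\label{octa}
The group $\Pi_2(X)$ is cyclic of order $96$, generated by $u$, and $H_3(G)\oplus H_2^Q(X)\cong\Z/24\oplus\Z/4$. For odd $n>0$,
\[
\Xi_X(T_{2,3n})=6[0]+24[nu].
\]
Consequently $\Xi_X(T_{2,3})\neq\Xi_X(T_{2,75})$, but their images under the TH-map are equal.
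\end{prop}

\begin{proof}
The elements $a$ and $b$ generate $O^*$, and $[O^*,O^*]=T^*$. So $(a,1)$ and $(b,1)$ generate the subgroup $G_0=T^*\rtimes\langle(a,1)\rangle$ of $O^*\times\Z$, and $H_1(G_0)\cong\Z$. Since $H_2(T^*)=0$ and $a$ inverts $H_1(T^*)\cong\Z/3$, the Wang sequence gives $H_2(G_0)=0$. Thus $G=G_0$, $N=T^*$ and $K=\langle\mathbf i\rangle\cong\Z/4$.

Conjugation by $a$ is induced by an orientation-preserving diffeomorphism of $S^3/T^*$, whose fundamental class generates $H_3(T^*)\cong\Z/24$ \cite[VI.9]{Bro}. Hence $H_3(G)=H_3(T^*)$. By \eqref{seq}, the map $j$ is injective and $|\Pi_2(X)|=96$.

The longitude of the trefoil goes to $(ab)^3a^{-6}=-\mathbf i$, so $\HH_X(u)$ generates $K$. The 4-fold branched cover is $S^3/T^*$ \cite[10.D]{Rol}. The map $\theta_\CC$ is onto $T^*$, hence bijective, so $\Theta_X(u)$ generates $H_3(G)$. Write $4u=j(y)$. Applying $\Theta_X$ gives $4y=4\Theta_X(u)$, that is, $y\equiv\Theta_X(u)\pmod6$. So $y$ generates $\Z/24$, and $u$ has order 96.

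The generator of the 2-string braid group acts on $X^2$ by $(x,x')\mapsto(x',x\lhd x')$. It fixes the 6 diagonal pairs, has period 2 on the 6 pairs $(x,x^{-1})$, and has period 3 on the other 24 pairs. For odd $n$, the knot $T_{2,3n}$ thus has 6 constant colourings and 24 others.

A constant colouring comes from the one-point quandle, whose open book is a disc, so it represents $0$. The other 24 colourings form one $G$-orbit, so their maps to $A_X$ are freely homotopic. Saddle moves between the $n$ blocks of three crossings turn each of them into a split union of $n$ coloured trefoils. Hence each represents $nu$. The last assertion holds because $25u\neq u$, while the target of the TH-map has exponent 24.
\end{proof}

\begin{rem}
This corrects the value $\Z/24\oplus\Z/4$ given for $\Pi_2(X)$ in \cite[Proposition 7.12]{N1}, and with it the corresponding case of \cite[Theorem 7.9]{N1}. The longitude of the trefoil is taken there to have order 2. The main theorem of \cite{N1} is not affected.
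\end{rem}

\section{Application to higher homotopy groups}\label{highersec}

We keep the notation of \S\ref{higherstat}. This section, and only this one, uses the following theorem of Nosaka.

\begin{thm}[{\cite[Theorem 2.1]{N3}}]\label{model}
Let a group $\GG$ act transitively on a quandle $X$. Let $\eta:X\to\GG$ be a map whose image generates $\GG$, with $\eta(x\cdot g)=g^{-1}\eta(x)g$ and $x\lhd y=x\cdot\eta(y)$. Put $H=\Stab(x_0)$ and $h=\eta(x_0)$. Let $Y$ be the double mapping cylinder of
\[
B\GG\longleftarrow B(H\times\Z)\lra BH,
\]
where the maps are induced by $(g,n)\mapsto g$ and $(g,n)\mapsto gh^n$. Then $Y$ is simply connected, and $BX\simeq\hofib(B\GG\to Y)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $Y_0$ be the double mapping cylinder of $B\GG\leftarrow BH\times S^1\to BH$, where both maps factor through the projection to $BH$. Since $h^t=1$, the homomorphism $(g,n)\mapsto(g,tn)$ induces a map $Y_0\to Y$ under $B\GG$. It is an $R$-homology equivalence by the Mayer--Vietoris sequence.

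Let $Y_1$ be the homotopy pushout $W\cup_{B\GG}Y_0$. It is simply connected by van Kampen's theorem, and $Y_0\to Y_1$ is an $R$-homology equivalence. By obstruction theory, $Y_0\to Y_R$ extends over $Y_1$. Therefore $(Y_1)_R\simeq Y_R$ under $B\GG$.

The space $Y_1$ is the double mapping cylinder of $W\leftarrow BH\times S^1\to BH$, so it retracts onto $W$. Homotopy fibres over $W$ commute with homotopy pushouts \cite{Mat}. Hence the fibre of the retraction is the double mapping cylinder of $*\leftarrow F\times S^1\to F$, which is $S^2\wedge F_+$. These spaces are simply connected, and localization gives a fibration with a section
\[
(S^2\wedge F_+)_R\lra Y_R\lra W .
\]
For $n\geq2$, Theorem \ref{model} gives $\pi_n(BX)\cong\pi_{n+1}(Y)$. The decomposition of $\pi_n(BX)\otimes R$ follows.

The homotopy fibre of the section $W\to Y_R$ is $J$. The square formed by $B\GG\to Y$ and $W\to Y_R$ therefore induces a map $BX\to J$. It is a map of fibrations, with $B\GG\to W$ on the bases and $\Omega Y\to\Omega Y_R$ on the fibres. Both of these are $R$-homology equivalences. The coefficient systems are constant, since the fibrations are pulled back from simply connected spaces. As in \cite[Proposition 5.1]{N4}, comparison of the Serre spectral sequences shows that $BX\to J$ is an $R$-homology equivalence.

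Finally let $\GG=G/\langle e^t\rangle$. The proof of \eqref{kun}, with $\langle e^t\rangle$ in place of $D$, gives
\[
H_n(G;R)\cong H_n(\GG;R)\oplus H_{n-1}(\GG;R).
\]
As $H_2(G;R)=0$, the space $W$ is 2-connected and $\pi_3(W)\cong H_3(\GG;R)\cong H_3(G;R)$. The space $F$ is connected, so $J$ is an H-space with fundamental group $R$. The group $R$ has no homology in degrees 2 and 3. Hence $\pi_2(J)\cong H_2(J)\cong H_2(BX;R)$.
\end{proof}

\begin{exa}
Let $X$ be the quandle of transpositions in $\mathfrak S_m$, and take $\GG=\mathfrak S_m$. Let $m$ be large compared with $n$. By homological stability and the Barratt--Priddy--Quillen theorem, $\pi_{n+1}(W)\cong\pi^s_{n+1}\otimes\Z[1/2]$. So the odd part of the $(n+1)$-st stable homotopy group of spheres is a direct summand of $\pi_n(BX)\otimes\Z[1/2]$.
\end{exa}

\appendix
\section{Proof of Lemma \ref{good}}\label{app}

The lemma is a case of goodness in the sense of Serre \cite[I.2.6]{Se3}. We follow the usual method for amalgams \cite{GJZ,Lor}. Write $\Gamma=\Gamma_X$. Its vertex groups are $G$ and the $F_2\times K_i$, and its edge groups are the $\Stab(x_i)$. Let $Z$ be the free abelian group generated by the $z_i$. It is finitely generated, and it has finite index in $G$ because $[G,G]$ is finite. Moreover $Z\cap K_i=\Ker(\varepsilon|_Z)=D$.

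\medskip\noindent
{\it Step 1. Every finite-index subgroup of a vertex or edge group contains the intersection of that group with some finite-index normal subgroup of $\Gamma$.}

Take a finite quotient $U_0$ of $F_2$, and an integer $n=rt$ divisible by $|U_0|$. Let $U$ be the image of $F_2$ in the product of $U_0$ and the Heisenberg group over $\Z/n$. Then $[a,b]$ has order exactly $n$ in $U$. Reducing $\varepsilon$ modulo $n$, we see that the image of $\Stab(x_i)$ in $G/Z^r$ is $\Z/n\times K_i/D^r$. So $\Gamma$ maps onto the amalgam of the finite groups $G/Z^r$ and $U\times K_i/D^r$ along these subgroups.

Such an amalgam has a free normal subgroup of finite index \cite[II.2.6]{Se2}. Its preimage in $\Gamma$ meets $G$ and $\Stab(x_i)$ in $Z^r$, and it meets $F_2\times K_i$ in $\Ker(F_2\to U)\times D^r$. For suitable $U_0$ and $r$, these lie in any given subgroups of finite index.

\medskip\noindent
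{\it Step 2. Every finite-index subgroup of a vertex or edge group has a finite-index subgroup to which all its positive-degree classes with coefficients in $V$ restrict to zero.}

First pass to a subgroup $F'\times\Z^k$, with $F'$ free of finite rank. Let $m$ be the exponent of $V$, and pass further to $[F',F'](F')^m\times m\Z^k$. The integral homology of both groups is free. By the K\"unneth formula, the induced map is divisible by $m$ in positive degrees. It therefore induces zero on cohomology with coefficients in $V$.

\medskip\noindent
{\it Step 3.} Let $\Delta$ be a finite-index normal subgroup of $\Gamma$. Its action on the Bass--Serre tree gives an exact sequence
\[
\prod_{\text{edge orbits}}H^{n-1}(\Delta_y;V)\lra H^n(\Delta;V)\lra\prod_{\text{vertex orbits}}H^n(\Delta_v;V),
\]
which is natural under restriction to subgroups. By Steps 1 and 2, there is a finite-index normal subgroup $\Delta'\subset\Delta$ of $\Gamma$ such that restriction is zero in positive degrees on all vertex and edge stabilizers. Repeating this once more, we kill all of $H^n(\Delta;V)$ for $n\geq2$. A class in $H^1(\Delta;V)$ is a homomorphism to a finite group, so it also dies on a finite-index normal subgroup of $\Gamma$. Hence $\varinjlim_\Delta H^n(\Delta;V)=0$ for all $n\geq1$.

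Now take the direct limit of the spectral sequences
\[
H^p(\Gamma/\Delta;H^n(\Delta;V))\Longrightarrow H^{p+n}(\Gamma;V).
\]
A cochain on a finite group takes finitely many values, so the rows with $n\geq1$ vanish in the limit. We conclude that $\varinjlim_\Delta H^*(\Gamma/\Delta;V)\cong H^*(\Gamma;V)$. \qed

\end{document}
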